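\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\mdiv}{\mathrm{div}}

\begin{document}

\title[Boundary determination for the $p$-Laplacian]{Boundary determination for the $p$-Laplacian: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Salo and Zhong that the nonlinear Dirichlet-to-Neumann map of the weighted $p$-Laplace equation determines a continuous conductivity on the boundary. A truncation shows that the energy of bounded data supported near a boundary point depends, up to a fixed error, only on the conductivity near that point. Rapid oscillation makes the energy so large that this error is negligible. No special solutions are needed, and all exponents $1<p<\infty$ are treated at once. The argument gives a local reconstruction formula and also applies to rough boundaries.
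\end{abstract}

\maketitle

\section{Introduction} \label{section_introduction}

The subject of this note is the recovery of a coefficient in a nonlinear elliptic equation from boundary measurements. The linear prototype is the problem of Calder\'on \cite{C}. There a body $\Omega \subseteq \mR^n$ has an unknown conductivity $\gamma$, the electric potential satisfies $\mdiv(\gamma \nabla u) = 0$, and one tries to find $\gamma$ from the Dirichlet-to-Neumann (DN) map, which sends a boundary voltage to the resulting current. Finding $\gamma$ on $\partial\Omega$ is usually the first step, on which interior uniqueness and reconstruction are built. See \cite{U} for a survey.

Salo and Zhong \cite{SZ} posed the same problem for the $p$-Laplacian. Throughout, $1 < p < \infty$, $n \geq 2$, and $\Omega \subseteq \mR^n$ is bounded and open. By a conductivity we mean a function $\gamma \in L^{\infty}(\Omega)$ with a positive lower bound. If $u$ solves
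\begin{equation} \label{dirichlet_problem}
\left\{ \begin{array}{rll}
\mdiv(\gamma \abs{\nabla u}^{p-2} \nabla u) &\!\!\!= 0 & \quad \text{in } \Omega, \\
u &\!\!\!= f & \quad \text{on } \partial \Omega,
\end{array} \right.
\end{equation}
then the DN map is formally
$$
\Lambda_{\gamma}(f) = \gamma \abs{\nabla u}^{p-2} \partial_{\nu} u|_{\partial \Omega}.
$$
Its weak definition is recalled in Appendix \ref{section_appendix}. A superscript $\mR$ or $\mC$ indicates whether real or complex data are allowed. We prove the following theorem, which for $C^1$ boundaries is the main result of \cite{SZ}.

\begin{thm} \label{thm_real}
Suppose that $\partial\Omega$ is $C^1$, or merely Lipschitz, and that $\gamma_1, \gamma_2 \in C(\overline{\Omega})$ are positive. Then $\Lambda_{\gamma_1}^{\mR} = \Lambda_{\gamma_2}^{\mR}$ implies $\gamma_1 = \gamma_2$ on $\partial \Omega$.
\end{thm}

As in \cite{SZ}, uniqueness comes from a local reconstruction formula. Write
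$$
E_{\gamma}(f) = \langle \Lambda_{\gamma}(f), f \rangle
$$
for the measured energy of a real voltage $f$, and $E_1(f)$ for its energy when the conductivity is $1$. Given $x_0 \in \partial\Omega$, we exhibit functions $f_M$, each a sine wave times a cutoff to $B(x_0,1/M)$, for which
\begin{equation} \label{formula}
\gamma(x_0) = \lim_{M \to \infty} \frac{E_{\gamma}(f_M)}{E_1(f_M)}.
\end{equation}
The denominator does not involve $\gamma$, and $\gamma$ need only be continuous at $x_0$. Since real data have real solutions, the complex case is an immediate corollary.

\begin{thm} \label{thm_complex}
Under the hypotheses of Theorem \ref{thm_real}, $\Lambda_{\gamma_1}^{\mC} = \Lambda_{\gamma_2}^{\mC}$ implies $\gamma_1 = \gamma_2$ on $\partial \Omega$.
\end{thm}

For $p=2$, boundary determination goes back to Kohn and Vogelius \cite{KV}. The idea of comparing the energies of localized, rapidly oscillating data is theirs. Later proofs use pseudodifferential operators \cite{SU} or singular solutions \cite{A}. Brown \cite{Br} obtained a pointwise formula in Lipschitz domains from oscillating approximate solutions, and our data have the same two-scale form as those of \cite{Br} and \cite{SZ}.

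For general $p$, the proof in \cite{SZ} starts from the $p$-harmonic functions of Wolff \cite{W}, which come from periodic solutions of a nonlinear ordinary differential equation. These are cut off and corrected to exact solutions. The correction is then estimated by Hardy's inequality and vector inequalities, separately for $p \geq 2$ and $p<2$. Brander, Harrach, Kar and Salo \cite{BHKS} gave another proof for strictly convex domains, by the enclosure method developed for this equation in \cite{BKS}. It compares $\Lambda_\gamma$ with $\Lambda_1$, as we do, but it also relies on Wolff's functions. For more regular conductivities and domains, Brander \cite{B} recovered $\nabla\gamma$ on the boundary. In the smooth case, linearization at solutions without critical points gives interior uniqueness in the plane \cite{CF}. The recent preprint \cite{QXZZ} treats boundary jets and higher dimensions in this way, and credits the interior result also to independent work of Colbrook.

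Our proof uses only the Dirichlet principle. Let $\eta \geq 0$ be a cutoff near $x_0$ and let $\abs{f} \leq \eta$. Truncating any extension of $f$ between $-\eta$ and $\eta$ keeps its boundary values, confines it to the support of $\eta$, and increases its energy by at most the energy of $\eta$. So if $\gamma_1 \leq \theta\gamma_2$ on that support, with $0<\theta<1$, then
$$
E_{\gamma_1}(f) \leq \theta E_{\gamma_2}(f) + \int_{\Omega} \gamma_1 \abs{\nabla \eta}^p \,dx.
$$
If the two DN maps were equal, the energy would therefore be bounded over all $f$ with $\abs{f} \leq \eta$. This is impossible, since such $f$ can oscillate arbitrarily fast.

Both tools are classical. Truncation is a basic operation of nonlinear potential theory \cite{HKM}. The cost of oscillation is an instance of the easy half of Gagliardo's trace theorem \cite{G}, and we prove what we need by the usual integration along paths. What we have not found in earlier work is the use of truncation to localize the measured energy, which removes the need to construct or estimate any solution.

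The longer argument of \cite{SZ} does give information beyond the theorem. It describes the solutions asymptotically, which is used in \cite{B}. It also expresses the normalizing factor in the reconstruction through Wolff's function, whereas the factor $E_1(f_M)$ in \eqref{formula} is obtained by solving the unweighted problem in the known domain. We do not know whether derivatives of $\gamma$ can be recovered by truncation alone.

Section \ref{section_lipschitz} contains the proof of \eqref{formula} and Theorem \ref{thm_real}. Section \ref{section_rough}, which is not needed for these results, shows that the regularity of the boundary can be almost entirely dropped. The appendix recalls the DN map and the Dirichlet principle.

\subsection*{Notation}

From now on all functions are real valued. Points of $\mR^n$ are written $x = (x',x_n)$, and $\abs{S}$ is the Lebesgue measure of a set $S$. We write $A \lesssim B$ if $A \leq CB$ with $C$ depending only on $n$, $p$, $\Omega$, the boundary point and a fixed cutoff function.

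\section{Lipschitz case} \label{section_lipschitz}

Let $f \in C^{\infty}_c(\mR^n)$. We call $u$ \emph{admissible} for $f$ if $u$ is Lipschitz on $\mR^n$ and $u-f$ has compact support in $\Omega$. The Dirichlet principle (see Appendix \ref{section_appendix}) says that
\begin{equation} \label{principle}
E_{\gamma}(f) = \inf \left\{ \int_{\Omega} \gamma \abs{\nabla u}^p \,dx \,;\, u \text{ admissible for } f \right\},
\end{equation}
and that it is enough to take smooth $u$ in the infimum.

By \eqref{principle}, the energy increases with the conductivity. The first lemma is a local version of this fact, valid in any bounded open set.

\begin{lemma} \label{lemma_truncation}
Let $f, \eta \in C^{\infty}_c(\mR^n)$ with $\abs{f} \leq \eta$. If two conductivities satisfy $\gamma_1 \leq \gamma_2$ a.e.\ in $\Omega \cap \{\eta > 0\}$, then
$$
E_{\gamma_1}(f) \leq E_{\gamma_2}(f) + \int_{\Omega} \gamma_1 \abs{\nabla \eta}^p \,dx.
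$$
\end{lemma}
\begin{proof}
Let $u$ be admissible for $f$, and put
\begin{equation} \label{truncation}
v = \max(-\eta, \min(u,\eta)).
\end{equation}
Then $v$ is Lipschitz and $v = f$ wherever $u = f$, so $v$ is admissible. In $\Omega \cap \{\abs{u} < \eta\}$ we have $v = u$ and $\gamma_1 \leq \gamma_2$ a.e. In the rest of $\Omega$ we have $v = \pm\eta$. The gradients of two Lipschitz functions agree a.e.\ on the set where the functions agree, and hence
$$
E_{\gamma_1}(f) \leq \int_{\Omega} \gamma_1 \abs{\nabla v}^p \,dx \leq \int_{\Omega} \gamma_2 \abs{\nabla u}^p \,dx + \int_{\Omega} \gamma_1 \abs{\nabla \eta}^p \,dx.
$$
Now take the infimum over $u$.
\end{proof}

Next we need data whose energy is much larger than that of the cutoff. Let $\partial \Omega$ be Lipschitz near $x_0 \in \partial\Omega$. We use Cartesian coordinates in which $x_0 = 0$ and
$$
\Omega \cap B(0,r) = \{ x \in B(0,r) \,;\, x_n > g(x') \},
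$$
where $r>0$ and $g$ is a Lipschitz function on $\mR^{n-1}$ with $g(0) = 0$. Fix $\eta \in C^{\infty}_c(B(0,1))$ with $0 \leq \eta \leq 1$ and $\eta(x) = 1$ for $\abs{x} \leq 1/2$, and define
\begin{equation} \label{data}
\eta_M(x) = \eta(Mx), \qquad f_M(x) = \eta_M(x) \sin(Nx_1), \qquad N = M^2.
\end{equation}

\begin{lemma} \label{lemma_oscillation}
For large $M$ we have $E_1(f_M) \gtrsim M^{1-n} N^{p-1}$.
\end{lemma}
\begin{proof}
The map $F(y) = (y', y_n + g(y'))$ preserves volume, fixes $0$, and is Lipschitz with some constant $K$. Put
$$
\ell = \frac{1}{4\sqrt{n}KM}, \qquad h = \frac{\pi}{N},
$$
and take $M > 1/r$ so large that $h \leq \ell$. Then $F$ maps the cube $[0,2\ell]^n$ into the ball $\abs{x} \leq 1/(2M)$, where $\eta_M = 1$. The face $y_n=0$ goes into $\partial \Omega$ and the rest of the cube into $\Omega$.

Let $u$ be smooth and admissible for $f_M$, and write $G = \abs{\nabla u} \circ F$. For $y' \in (0,\ell)^{n-1}$ consider the path
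$$
t \mapsto (y' + te_1, \min(t,h-t)), \qquad 0 \leq t \leq h.
$$
At its two ends $u \circ F$ takes the values $\sin(Ny_1)$ and $-\sin(Ny_1)$. The image of the path under $F$ has speed at most $\sqrt{2}K$, so
$$
2\abs{\sin(Ny_1)} \leq \sqrt{2}K \int_0^h G(y' + te_1, \min(t,h-t)) \,dt.
$$
Integrate this over $y' \in (0,\ell)^{n-1}$. The left side has period $h \leq \ell$ in $y_1$, so its integral is $\gtrsim \ell^{n-1}$. By Fubini's theorem, the integral of the right side is at most $2\sqrt{2}K \int_S G \,dy$, where $S = (0,2\ell)^{n-1} \times (0,h/2)$. H\"older's inequality now gives
$$
\ell^{n-1} \lesssim \int_S G \,dy \lesssim (\ell^{n-1} h)^{1-1/p} \norm{\nabla u}_{L^p(\Omega)}.
$$
Thus $\norm{\nabla u}_{L^p(\Omega)}^p \gtrsim \ell^{n-1} h^{1-p} \gtrsim M^{1-n}N^{p-1}$, and we conclude by \eqref{principle}.
\end{proof}

The two lemmas give the reconstruction formula. Since neither $f_M$ nor $E_1(f_M)$ depends on $\gamma$, and since $x_0$ was arbitrary, the formula proves Theorem \ref{thm_real}.

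\begin{prop} \label{prop_formula}
Let $\Omega$ and $f_M$ be as above, and let $\gamma$ be a conductivity which is continuous at $0$. Then
$$
\lim_{M \to \infty} \frac{E_{\gamma}(f_M)}{E_1(f_M)} = \gamma(0).
$$
Equivalently, the functions $v_M = E_1(f_M)^{-1/p} f_M \in C^{\infty}_c(B(0,1/M))$ satisfy $\langle \Lambda_{\gamma}(v_M), v_M \rangle \to \gamma(0)$.
\end{prop}
\begin{proof}
Let $a_M$ and $b_M$ be the essential infimum and supremum of $\gamma$ in $\Omega \cap B(0,1/M)$. Both tend to $\gamma(0)$. Apply Lemma \ref{lemma_truncation}, with the cutoff $\eta_M$, to the pairs of conductivities $(a_M,\gamma)$ and $(\gamma,b_M)$. As $E_c = cE_1$ for constants $c>0$, we obtain
\begin{equation} \label{squeeze}
a_M (1 - \eps_M) \leq \frac{E_{\gamma}(f_M)}{E_1(f_M)} \leq b_M (1 + \eps_M), \qquad
\eps_M = \frac{\norm{\nabla \eta_M}_{L^p(\Omega)}^p}{E_1(f_M)}.
\end{equation}
By scaling and Lemma \ref{lemma_oscillation},
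$$
\eps_M \lesssim \frac{M^{p-n}}{M^{1-n} N^{p-1}} = M^{1-p} \to 0.
$$
This proves the first statement. The second follows from the identity $E_{\gamma}(tf) = t^p E_{\gamma}(f)$, $t>0$.
\end{proof}

\section{Rough case} \label{section_rough}

The regularity of $\partial\Omega$ entered only in Lemma \ref{lemma_oscillation}. If no rate is required, that lemma can be replaced by a weak convergence argument.

\begin{lemma} \label{lemma_rough}
Let $B$ be an open ball with $\abs{B \cap \Omega} > 0$ and $\abs{B \setminus \Omega} > 0$. Let $\eta \in C^{\infty}_c(\mR^n)$ satisfy $0 \leq \eta \leq 1$ and $\eta = 1$ in $B$. Then for some $k \in \{1,\ldots,n\}$ the sequence $E_1(\eta \sin(Nx_k))$, $N = 1,2,\ldots$, is unbounded.
\end{lemma}
\begin{proof}
Let $\chi$ be the characteristic function of $B \setminus \Omega$. It is not in $W^{1,p}(B)$, since otherwise its gradient would vanish a.e.\ on both level sets and $\chi$ would be constant a.e. Choose $j$ such that the distribution $\partial_j \chi$ is not in $L^p(B)$, and choose any $k \neq j$.

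Suppose that the energies are bounded. Then there are functions $u_N$, admissible for $\eta \sin(Nx_k)$, with $\norm{\nabla u_N}_{L^p(\Omega)}$ bounded. After the truncation \eqref{truncation} we may also assume $\abs{u_N} \leq 1$. Put $w_N = u_N \sin(Nx_k)$. For $\varphi \in C^{\infty}_c(\Omega)$,
$$
\int_{\Omega} w_N \varphi \,dx = \frac{1}{N} \int_{\Omega} \cos(Nx_k) \, \partial_k (u_N \varphi) \,dx \to 0.
$$
Since $\abs{w_N} \leq 1$, the left side tends to zero for every $\varphi \in L^1(\Omega)$. On $B \setminus \Omega$ we have $w_N = \sin^2(Nx_k)$, which tends to $1/2$ weak-$*$ by the Riemann--Lebesgue lemma. Hence $w_N \to \chi/2$ as distributions in $B$.

On the other hand, $u_N = \sin(Nx_k)$ near each point of $B \setminus \Omega$. So $\partial_j w_N = \sin(Nx_k) \, \partial_j u_N$ vanishes on $B \setminus \Omega$, and is therefore bounded in $L^p(B)$. As $p>1$, weak compactness gives $\partial_j \chi \in L^p(B)$, a contradiction.
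\end{proof}

The next result extends Theorems \ref{thm_real} and \ref{thm_complex} to every bounded open set which is the interior of its closure.

\begin{prop} \label{prop_rough}
Let $x_0 \in \partial \Omega$, and assume that $\abs{B(x_0,r) \setminus \Omega} > 0$ for all $r > 0$. Then there are functions $f_M \in C^{\infty}_c(B(x_0,1/M))$ such that \eqref{formula} holds for every conductivity $\gamma$ which is continuous at $x_0$.
\end{prop}
\begin{proof}
Take $x_0 = 0$ and $\eta_M$ as in \eqref{data}. For each $M$, Lemma \ref{lemma_rough} with $B = B(0,1/(2M))$ provides $k$ and $N$ such that $f_M = \eta_M \sin(Nx_k)$ satisfies
$$
E_1(f_M) > M \norm{\nabla \eta_M}_{L^p(\Omega)}^p.
$$
The bounds \eqref{squeeze} used only Lemma \ref{lemma_truncation}, and they now hold with $\eps_M < 1/M$.
\end{proof}

\appendix

\section{The DN map and the Dirichlet principle} \label{section_appendix}

We recall the standard definitions and verify \eqref{principle}. For $f \in W^{1,p}(\Omega)$, the functional $\int_{\Omega} \gamma \abs{\nabla u}^p \,dx$ is continuous, coercive and strictly convex on $f + W^{1,p}_0(\Omega)$. It therefore has a unique minimizer $u_f$, which is characterized by the weak form of \eqref{dirichlet_problem},
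$$
\int_{\Omega} \gamma \abs{\nabla u_f}^{p-2} \nabla u_f \cdot \nabla \varphi \,dx = 0, \qquad \varphi \in W^{1,p}_0(\Omega).
$$
The DN map is defined by
$$
\langle \Lambda_{\gamma}(f), w \rangle = \int_{\Omega} \gamma \abs{\nabla u_f}^{p-2} \nabla u_f \cdot \nabla w \,dx, \qquad w \in W^{1,p}(\Omega).
$$
This depends only on the classes of $f$ and $w$ modulo $W^{1,p}_0(\Omega)$. Replacing $w=f$ by $w = u_f$ gives
$$
E_{\gamma}(f) = \int_{\Omega} \gamma \abs{\nabla u_f}^p \,dx = \min_{u \in f + W^{1,p}_0(\Omega)} \int_{\Omega} \gamma \abs{\nabla u}^p \,dx.
$$
If $f \in C^{\infty}_c(\mR^n)$, the admissible functions lie in $f + W^{1,p}_0(\Omega)$ and include its dense subset $f + C^{\infty}_c(\Omega)$. This proves \eqref{principle}, and shows that smooth admissible functions suffice.

\end{document}
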